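\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\numberwithin{equation}{section}

\begin{document}

\title[Clasp number, genus and unknotting number]{Clasp number is not bounded by genus and unknotting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the clasp number is unbounded on hyperbolic knots of genus one and unknotting number two. We also prove that it is unbounded on knots of genus two and unknotting number one.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{clasp disk} of a knot $K$ in $S^3$ is an immersed disk bounded by $K$ all of whose singularities are clasps. The \emph{clasp number} $\cl(K)$ is the minimum number of clasps of such a disk. A clasp can be removed either by adding a handle or by changing a crossing, so the genus $g(K)$ and the unknotting number $u(K)$ satisfy $\max\{g(K),u(K)\}\leq \cl(K)$ \cite{sh}. We are concerned with the opposite direction.

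\begin{question}
\label{question:bound}
Is $\cl(K)$ bounded above by a function of $g(K)$ and $u(K)$? In particular, is $\cl(K)-\max\{g(K),u(K)\}$ bounded?
\end{question}

Kobayashi and Scharlemann--Thompson settled the smallest case, and Kadokami--Kawamura showed that the inequality above can be strict for prime knots.

\begin{theorem}\cite{ko,st,kk}
\label{theorem:known}
\begin{itemize}
\item[(i)] A knot $K$ with $g(K)=u(K)=1$ is a doubled knot. Hence $\cl(K)=1$.
\item[(ii)] Infinitely many prime knots $K$ satisfy $\max\{g(K),u(K)\}<\cl(K)$.
\end{itemize}
\end{theorem}

In this paper we answer Question \ref{question:bound} negatively. The clasp number becomes unbounded as soon as either hypothesis of Theorem \ref{theorem:known} (i) is relaxed.

\begin{theorem}
\label{theorem:genus-one}
For every $N$ there is a hyperbolic knot $K$ with $g(K)=1$, $u(K)=2$ and $\cl(K)\geq N$.
\end{theorem}

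\begin{theorem}
\label{theorem:u-one}
For every $N$ there is a knot $K$ with $g(K)=2$, $u(K)=1$ and $\cl(K)\geq N$.
\end{theorem}

The obstruction in \cite{kk} comes from the Conway polynomial of knots with clasp number two. See \cite{it} for a review of the polynomial obstructions and for recent results on such knots. These methods only exclude $\cl(K)\leq 2$. As far as we know, it was not known for any pair of values of $g$ and $u$ that the clasp number is unbounded.

Our lower bound applies to arbitrary singular disks. Let $\kappa(K)$ be the least $n$ such that some parallel of $K$ is a product of $n$ conjugates of $\mu^{\pm1}$ in the knot group, where $\mu$ is a meridian. This is Pannwitz's \emph{knottedness} \cite{pa} (see also \cite{gw}), the least number of times that $K$ pierces a singular disk bounded by $K$. A clasp disk with $c$ clasps is pierced $2c$ times, so
\begin{equation}
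\label{eqn:kappa}
\kappa(K)\leq 2\,\cl(K).
\end{equation}
We prove both theorems with $\kappa$ in place of $\cl$. The knots in Theorem \ref{theorem:genus-one} are explicit: each is obtained from the trefoil by one crossing change along an arc on its fiber surface.

The two theorems determine exactly when a bound exists.

\begin{corollary}
\label{corollary:classification}
Let $g_0,u_0$ be positive integers. The clasp number is bounded on the set of knots with $g(K)\leq g_0$ and $u(K)\leq u_0$ if and only if $g_0=u_0=1$.
\end{corollary}

\section{Annulus twist and crossing change on Seifert surface}
\label{section:twist}

We first recall annulus twists (cf.\ \cite{os}). We write $N(\cdot)$ for a regular neighborhood and $E(\cdot)$ for the exterior in $S^3$.

Let $A\subset S^3$ be an annulus with boundary $L=L_1\cup L_2$. Let $T_i=\partial N(L_i)$, let $\mu_i$ be the meridian on $T_i$, and let $\lambda_i$ be the slope $A\cap T_i$. The twist along $A$ is a homeomorphism $t_A$ of $E(L)$. It acts on $T_1$ and $T_2$ as Dehn twists along $\lambda_1$ and $\lambda_2$, of opposite handedness.

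For a knot $K$ in the interior of $E(L)$, which may intersect $A$, we put
\[ K_m=t_A^{m}(K)\subset S^3,\qquad X=E(K\cup L),\qquad T_0=\partial N(K). \]
The map $t_A^m$ identifies the Dehn filling of $X$ along the slopes
\begin{equation}
\label{eqn:slopes}
s_i=t_A^{-m}(\mu_i)=\mu_i\pm m\lambda_i \qquad (i=1,2)
\end{equation}
with $E(K_m)$, and it sends the meridian of $K$ to that of $K_m$.

\begin{lemma}
\label{lemma:constant}
If $X$ contains a properly embedded annulus joining $\lambda_1$ to $\lambda_2$, then all the knots $K_m$ are equivalent.
\end{lemma}

\begin{proof}
The twist along that annulus is a homeomorphism of $X$. It is the identity on $T_0$ and acts on $T_1\cup T_2$ as $t_A^{\pm1}$. Hence the fillings (\ref{eqn:slopes}) for different $m$ are homeomorphic relative to $T_0$.
\end{proof}

Now let $F$ be the fiber surface of the trefoil. In a suitable basis of $H_1(F)$ its Seifert matrix is $V=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $x\in H_1(F)$ we put $Q(x)=|x^{T}Vx|$. Enlarge $F$ by a collar to a surface $F^{+}$, and let
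\[ H=F^{+}\times[-1,1],\qquad H'=\overline{S^3\setminus H}, \]
where $F\subset F^+\times\{0\}$. Since the trefoil is fibered, $H'$ is also a product $F^+\times[-1,1]$. Both $H$ and $H'$ are handlebodies of genus two.

For an essential arc $\alpha$ in $F^+$ that meets $\partial F$ twice, let $\tau_\alpha:H\to H$ be the right-handed twist along the disk $\alpha\times[-1,1]$. We put $K(\alpha)=\tau_\alpha(\partial F)$. This knot differs from the trefoil by one crossing change inside $H$, and it bounds $\tau_\alpha(F)$. Thus
\begin{equation}
\label{eqn:gu}
g(K(\alpha))\leq 1,\qquad u(K(\alpha))\leq 2,
\end{equation}
and $K(\alpha)$ is homotopic to $\partial F$ in $H$.

The Seifert matrix of $\tau_\alpha(F)$ is $V\pm ww^{T}$, where $w$ is the vector of intersection numbers of $\alpha$ with the basis (cf.\ \cite{bfkp}). Its determinant, which is the coefficient of $t$ in the symmetrized Alexander polynomial, is
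\begin{equation}
\label{eqn:det}
1\pm w^{T}V^{-1}w .
\end{equation}

We fix a non-separating simple closed curve $c\subset F$ such that
\begin{itemize}
\item $c$ is a non-trivial knot in $S^3$,
\item $Q(c)>1$, and $Q(c)$ is not divisible by $3$.
\end{itemize}
Such curves exist. It is well known that the torus knot $T(n,n+1)$ lies on $F$ as a curve with $Q=n^2+n+1$ (see \cite{ba,oz}), and we may take $n=2$.

We also fix an arc $\alpha$ that crosses $c$ once, and we put
\begin{equation}
\label{eqn:family}
A=c\times[-1,1],\qquad L=\partial A\subset\partial H,\qquad K=K(\alpha).
\end{equation}
On $H$ the twist $t_A$ is $t_c\times\mathrm{id}$, where $t_c$ is a Dehn twist along $c$. This map preserves $\partial F$ and conjugates $\tau_\alpha$ to $\tau_{t_c(\alpha)}$. Therefore
\[ K_m=K(t_c^{m}(\alpha)). \]
The vector $w$ of the arc $t_c^m(\alpha)$ tends to infinity with $|m|$, and the form in (\ref{eqn:det}) is definite. So the family $\{K_m\}$ contains infinitely many knot types.

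\section{Knottedness of annulus twist family}

We return to an arbitrary annulus $A$ and an arbitrary knot $K\subset E(L)$. The following theorem is our source of lower bounds. Its proof adapts to singular disks of $K_m$ the area estimate used by Agol \cite{ag} and Lackenby \cite{la} to bound exceptional Dehn fillings.

\begin{theorem}
\label{theorem:growth}
Assume the following.
\begin{itemize}
\item[(a)] $L$ is non-split, and $K$ is not null-homotopic in $E(L)$.
\item[(b)] $X$ is irreducible, and no essential annulus in $X$ has a boundary component on $T_1\cup T_2$.
\end{itemize}
Then there are constants $a>0$ and $b$ such that $\kappa(K_m)\geq a|m|-b$ for all $m$.
\end{theorem}

\begin{proof}
Let $\mathcal{T}$ be the union of the JSJ tori of $X$. A Seifert fibered piece containing $T_1$ or $T_2$ would contain an essential vertical annulus with boundary on that torus. So by (b) and Thurston's hyperbolization theorem, the pieces containing $T_1$ and $T_2$ are hyperbolic.

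We fix disjoint embedded horocusps $C_1,C_2$ at $T_1,T_2$. Let $\ell$ be the smaller of the lengths of the slopes $s_1,s_2$ in (\ref{eqn:slopes}), measured on $\partial C_1$ and $\partial C_2$. Since $\ell$ grows linearly in $|m|$, it is enough to prove that
\begin{equation}
\label{eqn:goal}
n:=\kappa(K_m)\geq \frac{\ell}{2\pi}\qquad\text{whenever }\ell>2\pi .
\end{equation}

\medskip
\noindent\textbf{Step 1: A minimal planar surface.}
Let $P$ be a compact connected planar surface. We call a map $f:(P,\partial P)\to(X,\partial X)$ \emph{admissible} if $\partial P$ consists of the following.
\begin{itemize}
\item One \emph{special} component. Its image is not null-homotopic in $E(L)$. If the image lies on $T_i$ with $i\in\{1,2\}$, it is not a multiple of $s_i$.
\item At most $n$ components mapped to meridians of $K$, with either orientation.
\item Some number $k$ of \emph{long} components, each mapped to a multiple of $s_i$ on $T_i$ for some $i\in\{1,2\}$.
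\end{itemize}

An admissible map exists. Indeed, by the definition of $n$ there is a singular planar surface in $E(K_m)$ bounded by a parallel and $n$ meridians. We make it transverse to the cores of the two filling solid tori and remove a small disk around each intersection point. By (a), the parallel is a special component.

Every admissible map has $k\geq1$, since meridians of $K$ are null-homotopic in $E(L)$. Moreover, $T_1$ and $T_2$ are incompressible in $E(L)$ because $L$ is non-split. So any loop on $T_i$ that is not a multiple of $s_i$ qualifies as a special component.

We choose an admissible map for which $P$ has the fewest boundary components. It has the following two properties.
\begin{itemize}
\item[(P1)] If a simple closed curve in $P$ bounds no disk in $P$, then its image is not null-homotopic in $X$.
\item[(P2)] If an essential simple arc $e$ in $P$ has an endpoint on a long component, then $f(e)$ is not homotopic into $\partial X$ relative to its endpoints.
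\end{itemize}

If (P1) fails, we cut $P$ along the curve, keep the side containing the special component, and cap it with a disk. This gives an admissible map with fewer boundary components, a contradiction. In particular, every long component is a non-zero multiple of its slope.

Suppose that (P2) fails for an arc $e$ starting on a long component $\beta$, with $f(\beta)\subset T_i$. After a homotopy we have $f(e)\subset T_i$, and we cut $P$ along $e$.

If $e$ ends on another component $\beta'$, then $\beta$ and $\beta'$ merge into one component, whose class in $H_1(T_i)$ is the sum of theirs. It is long if $\beta'$ is long and special if $\beta'$ is special. This contradicts minimality.

If $e$ ends on $\beta$, then $P$ splits into $P'$ and $P''$, where $P''$ contains the special component. The curve $\beta$ splits into $\beta'\subset\partial P'$ and $\beta''\subset\partial P''$, with $[\beta']+[\beta'']=[\beta]$ in $H_1(T_i)$. Both surfaces have fewer boundary components than $P$. If $[\beta']$ is a multiple of $s_i$, then so is $[\beta'']$, and $P''$ is admissible. Otherwise $P'$ is admissible, with special component $\beta'$. Either case contradicts minimality, so (P2) holds.

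\medskip
\noindent\textbf{Step 2: Cutting along the JSJ tori.}
Among these minimal maps we choose one that is transverse to $\mathcal{T}$ and for which $f^{-1}(\mathcal{T})$ has the fewest circles. No circle bounds a disk in $P$. Otherwise, since $\mathcal{T}$ is incompressible, we could remove it by redefining $f$ on that disk. By (P1), each circle is mapped to an essential loop of $\mathcal{T}$. These circles cut $P$ into pieces of non-positive Euler characteristic.

Let $P_0$ be a piece containing a long component. It is mapped into a hyperbolic piece $M$ of $X$, and every component of $\partial P_0$ is mapped to an essential loop in $\partial M$.

Let $e$ be an essential simple arc in $P_0$ that starts on a long component. Then $f(e)$ is not homotopic into $\partial M$. This is clear if the endpoints are mapped to different tori. Otherwise both endpoints lie on $\partial P$, the arc is essential in $P$, and (P2) applies.

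In particular $P_0$ is not an annulus, because a parabolic isometry of $\mathbb{H}^3$ has only one fixed point. Hence $\chi(P_0)<0$.

\medskip
\noindent\textbf{Step 3: The area estimate.}
We regard the boundary components of $P_0$ as punctures and choose a long puncture $p_0$. Take a maximal system of disjoint, non-parallel, essential arcs with both ends at $p_0$, and then join $p_0$ to each of the other punctures. This gives an ideal triangulation in which every edge has an end at $p_0$.

By Step 2, every edge can be straightened to a geodesic of $M$. Straightening the triangles too, we get a pleated map $h$ homotopic to $f|_{P_0}$. The induced hyperbolic metric on the interior of $P_0$ is complete, since the holonomy around each puncture is parabolic. Its area is $2\pi|\chi(P_0)|$, and $h$ is $1$-Lipschitz.

Let $p$ be a long puncture of $P_0$ mapped to $C_i$. For large $t$, the points near $p$ that are mapped to depth at least $t$ in $C_i$ form a horocyclic neighborhood $B_p(t)$. Its boundary is mapped to a non-zero multiple of $s_i$, so it has length at least $\ell e^{-t}$. By expanding it at unit speed we define $B_p(t)$ for all $t\geq0$, a priori as an immersed neighborhood. Since $h$ is $1$-Lipschitz, $h(B_p(t))$ has depth at least $t$ in $C_i$.

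We claim that the interiors of the $B_p(0)$, for all long punctures $p$ of $P_0$, are embedded and mutually disjoint. If not, a first tangency occurs at some $t>0$ as $t$ decreases. The two geodesic rays from the point of tangency into the cusps form an essential simple arc between long punctures. The image of this arc lies in $C_1$ or in $C_2$. This contradicts Step 2.

The area of $B_p(0)$ equals the length of its boundary, so it is at least $\ell$. Summing over all pieces that contain a long component, we obtain
\[ k\ell\leq 2\pi|\chi(P)|\leq 2\pi(n+k-1). \]
Since $k\geq1$ and $\ell>2\pi$, this gives $2\pi n\geq k(\ell-2\pi)+2\pi\geq\ell$, which is (\ref{eqn:goal}).
\end{proof}

\section{Knots with large clasp number}

We begin with the family (\ref{eqn:family}). We use the following standard fact about handlebodies.
\begin{itemize}
\item[($*$)] Let $B$ be an incompressible annulus in a handlebody such that $\partial B$ bounds an annulus $B'$ in the boundary. If the homology class of the core of $B$ in the handlebody is zero or primitive, then $B$ is parallel to $B'$.
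\end{itemize}
Indeed, $B\cup B'$ bounds a solid torus $W$. If $B$ winds $r\geq2$ times around $W$, a boundary compression of $B$ shows that the handlebody is obtained from $W$ by attaching $1$-handles. Then the core of $B$ is $r$ times a primitive class.

\begin{lemma}
\label{lemma:trefoil}
The annulus $A$ and the knot $K$ in (\ref{eqn:family}) satisfy (a) and (b) of Theorem \ref{theorem:growth}. Moreover, $X$ is hyperbolic.
\end{lemma}

\begin{proof}
\textbf{Condition (a).}
The linking number of $L$ is $\pm Q(c)\neq0$, so $L$ is non-split.

Since $H'$ is a product, pushing $L_1$ into $H'$ gives a core of a $1$-handle of $H'$. Its exterior in $H'$ is a compression body, whose fundamental group is generated by $\pi_1(\partial H)$. Hence $\pi_1(H)\to\pi_1(S^3\setminus L_1)$ is onto.

The knot $K$ is homotopic in $H$ to $\partial F$, which is the commutator of a pair of generators of $\pi_1(H)$. If $K$ were null-homotopic in $E(L)$, the group $\pi_1(S^3\setminus L_1)$ would be abelian. This is impossible because $c$ is knotted.

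\medskip
\noindent\textbf{An essential surface.}
The surface $\Sigma=\partial H\cap X$ is a four-holed sphere, and it splits $X$ into two parts. We identify these with $H\setminus\operatorname{int}N(K)$ and $H'$, so that the parts of $T_i$ become annular neighborhoods of $L_i$ in $\partial H$. We orient $L_1$ and $L_2$ in the same way as $c$, and record three facts.
\begin{itemize}
\item[(1)] Every essential disk in $H$ meets $K$. Otherwise $K$ would be conjugate into a cyclic free factor of $\pi_1(H)$. But $K$ is null-homologous and not null-homotopic in $H$.
\item[(2)] In $H_1(H)$ we have $[L_1]=[L_2]=[c]$. In $H_1(H')\cong\operatorname{Hom}(H_1(F),\Z)$, the classes of the two components of $L$ are $Vc$ and $V^{T}c$. These are primitive, and their determinant is $\pm Q(c)$. The classes $(V\pm V^T)c$ are primitive too, because $\det(V-V^T)=1$, $\det(V+V^T)=3$ and $3\nmid Q(c)$.
\item[(3)] Every essential disk in $H'$ meets $L$. Otherwise each $[L_i]$ would be a multiple of a member of one basis of $H_1(H')$. Their determinant would then be $0$ or $\pm1$, contrary to (2).
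\end{itemize}

By (1) and (3), $\Sigma$ is incompressible in $X$. Both parts of $X$ are irreducible, so $X$ is irreducible. Since $\Sigma$ is not an annulus, it is also boundary-incompressible. A non-peripheral curve in $\Sigma$ separates the boundary circles into two pairs, so it is homologous in $\partial H$ to $0$ or to $\pm L_1\pm L_2$.

\medskip
\noindent\textbf{Condition (b).}
Let $B$ be an essential annulus with a boundary component on $T_1$; the case of $T_2$ is the same. We isotope $B$ to minimize first $|\partial B\cap\partial\Sigma|$ and then $|B\cap\Sigma|$. Every component of $B\cap\Sigma$ is then essential in both surfaces.

Suppose that $B\cap\Sigma$ contains an arc. Then $\Sigma$ cuts $B$ into rectangles, which lie alternately in the two parts of $X$. One of them is a disk in $H$ that misses $K$ and whose boundary crosses $L$ twice. By (1), its boundary bounds a disk in $\partial H$, and $L$ meets that disk in a single arc. Hence an arc of $B\cap\Sigma$ is inessential in $\Sigma$, a contradiction.

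Therefore $B\cap\Sigma$ consists of circles, and $B$ has slope $\lambda_1$ on $T_1$. Let $B_0$ be a piece of $B$ adjacent to $T_1$. It is an annulus in $H$ or $H'$ that joins $L_1$ to some curve $\gamma$.

The curve $\gamma$ does not lie on $T_0$, because curves on $T_0$ are null-homologous in $H$. It is not a non-peripheral curve of $\Sigma$ either. Indeed, by (2) neither $0$ nor $\pm[L_1]\pm[L_2]$ equals $\pm[L_1]$ in $H_1(H)$ or in $H_1(H')$. Thus $\gamma$ is parallel to $L_1$ or to $L_2$.

If $\gamma$ is parallel to $L_2$, then $B_0$ gives an annulus in $X$ joining $\lambda_1$ to $\lambda_2$. By Lemma \ref{lemma:constant} all $K_m$ are equivalent. This contradicts the conclusion of Section \ref{section:twist}.

If $\gamma$ is parallel to $L_1$, then by ($*$) the annulus $B_0$ is parallel into $T_1\cup\Sigma$ across a solid torus. That solid torus does not contain $K$, since $K$ is not homotopic in $H$ to a power of $c$. So either $B$ is boundary-parallel or $|B\cap\Sigma|$ can be reduced. This contradiction proves (b).

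\medskip
\noindent\textbf{Hyperbolicity.}
By (b), $X$ is not Seifert fibered, so it remains to exclude essential tori. Let $T$ be an essential torus that meets $\Sigma$ minimally.

Suppose that some circle of $T\cap\Sigma$ is peripheral in $\Sigma$. Cut $T$ along an outermost such circle and push both ends along $\Sigma$ to $T_i$. By (b), the resulting annulus is boundary-parallel. Then $T$ is compressible or parallel to $T_i$, a contradiction.

Suppose next that $T\cap\Sigma$ is non-empty and all its circles are non-peripheral. They are mutually parallel in $\Sigma$, and by (2) their class in $H_1(H')$ is zero or primitive. By ($*$), a piece of $T$ in $H'$ is parallel into $\Sigma$, contrary to minimality.

Hence $T$ misses $\Sigma$. A handlebody contains no incompressible torus, so $T$ lies in $H\setminus\operatorname{int}N(K)$. By $\tau_\alpha$ this manifold is homeomorphic to $H\setminus\operatorname{int}N(\partial F)$. As $\partial F$ is parallel to a curve in $\partial H$, it is the union of a handlebody and a collar of $T_0$. They are glued along an incompressible annulus whose core is null-homologous in the handlebody. By ($*$), $T$ can be isotoped into the collar, so it is parallel to $T_0$. This is again a contradiction.
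\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:genus-one}]
By Lemma \ref{lemma:trefoil}, Theorem \ref{theorem:growth} and (\ref{eqn:kappa}), the knots $K_m=K(t_c^m(\alpha))$ satisfy $\cl(K_m)\to\infty$ as $|m|\to\infty$. By Thurston's hyperbolic Dehn filling theorem, $K_m$ is hyperbolic for large $|m|$. By (\ref{eqn:gu}) we have $g(K_m)\leq1$ and $u(K_m)\leq2$. Once $\cl(K_m)\geq2$, Theorem \ref{theorem:known} (i) forces $g(K_m)=1$ and $u(K_m)=2$.
\end{proof}

For the second theorem we use a different family. We need the following case of a theorem of Myers \cite{my}. In a compact connected orientable $3$-manifold with no sphere boundary component, every properly embedded arc is homotopic, relative to its endpoints, to an arc whose exterior is irreducible, boundary-irreducible, atoroidal and anannular.

\begin{proof}[Proof of Theorem \ref{theorem:u-one}]
\textbf{The construction.}
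Let $J$ be a trefoil in $2$-bridge position. The exterior of the two bridges in the upper ball is a genus two handlebody $W\subset E(J)$, and $\pi_1(W)\to\pi_1(E(J))$ is onto.

The complement of $W$ in $S^3$ is also a handlebody. By the uniqueness of Heegaard splittings of $S^3$, $W$ is a regular neighborhood of a once-punctured torus $G$ lying on an unknotted torus. So $U=\partial G$ is an unknot. It represents the commutator of a pair of generators of the non-abelian group $\pi_1(E(J))$, hence it is not null-homotopic in $E(J)$.

Let $A$ be an annulus in the interior of $N(J)$ with core $J$, and let $L=\partial A$. By Myers' theorem there is an arc $\gamma_0$ in $N(J)\setminus\operatorname{int}N(L)$, with endpoints on $\partial N(J)$, whose exterior $Z$ is irreducible, boundary-irreducible and anannular. Put
\[ Y=E(J)\cup N(\gamma_0),\qquad S=\partial Y . \]
Thus $Y$ is $E(J)$ with a $1$-handle attached, and $E(L)=Y\cup_S Z$.

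Extend $\gamma_0$ inside $E(J)$ to an arc $\gamma$ with endpoints on $U$ and interior disjoint from $G$. Attach a thin strip to $G$ at one endpoint of $\gamma$, run it along $\gamma$, and let its tip form a single clasp with $G$ at the other endpoint. Let $G'\subset Y$ be the resulting immersed surface, and let $K=\partial G'$.

Resolving the clasp gives a Seifert surface of $K$ of genus two in $Y$. Undoing the clasp is a crossing change in $Y$ that turns $K$ into $U$. Since $t_A$ is supported in $N(J)$, it fixes the unknot $U$. Applying $t_A^m$ to this surface and this crossing change, we get
\begin{equation}
\label{eqn:gu2}
g(K_m)\leq2,\qquad u(K_m)\leq1 .
\end{equation}

\medskip
\noindent\textbf{Condition (a).}
The link $L$ consists of two parallel copies of a non-trivial knot, so it is non-split. The torus $\partial N(J)$ is incompressible in $E(L)$, so $\pi_1(E(J))$ injects into $\pi_1(E(L))$. Since $K$ is homotopic to $U$ in $Y$, it is not null-homotopic in $E(L)$.

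\medskip
\noindent\textbf{Condition (b).}
We first show that $S$ is incompressible in $Y\setminus K$. Suppose that an essential disk $D\subset Y$ misses $K$.

We have $\pi_1(Y)=\pi_1(E(J))*\Z$, and the first factor is freely indecomposable and not cyclic. If $D$ separates $Y$, then one side is a solid torus. That side does not contain $K$, because $K$ is null-homologous and not null-homotopic in $Y$. Replacing $D$ by a meridian disk of this solid torus, we may assume that $D$ is non-separating.

By the Kurosh theorem, $\pi_1(E(J))$ is conjugate into $\pi_1(Y\setminus D)$. Therefore $D$ and the cocore of the $1$-handle define the same infinite cyclic covering $\widetilde{Y}\to Y$. The lifts of $K$ are null-homologous in $\widetilde{Y}$, so their linking numbers are defined. Since $K$ is null-homologous in $Y\setminus D$, the lifts bound surfaces in different copies of $Y\setminus D$. Hence all these linking numbers vanish.

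On the other hand, the strip of $G'$ runs once over the $1$-handle. So a lift of $G'$ is an embedded surface bounded by a lift of $K$, and the next lift of $K$ pierces it exactly once, at the tip of the strip. The linking number of these two lifts is $\pm1$, a contradiction.

Thus $X$ is the union of the irreducible manifolds $Z$ and $Y\setminus\operatorname{int}N(K)$ along the incompressible surface $S$. In particular $X$ is irreducible. Suppose that an essential annulus has a boundary component on $T_1\cup T_2$, and isotope it to meet $S$ in essential circles only. Its piece adjacent to $T_1\cup T_2$ either ends on $S$ or is the whole annulus. In both cases this piece is an essential annulus in $Z$, which is impossible.

\medskip
By Theorem \ref{theorem:growth} and (\ref{eqn:kappa}), $\cl(K_m)\to\infty$ as $|m|\to\infty$. Once $\cl(K_m)\geq2$, the inequalities (\ref{eqn:gu2}) and Theorem \ref{theorem:known} (i) force $g(K_m)=2$ and $u(K_m)=1$.
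\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:classification}]
If $g_0=u_0=1$, the clasp number is at most one by Theorem \ref{theorem:known} (i). It is unbounded by Theorem \ref{theorem:genus-one} if $u_0\geq2$, and by Theorem \ref{theorem:u-one} if $g_0\geq2$.
\end{proof}

\end{document}
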